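\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathfrak u}
\newcommand{\mm}{\mathfrak m}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Tree-unitary noncommutative gauge theory\\ for arbitrary gauge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct Seiberg-Witten maps, for any compact gauge group and any charges, whose
tree amplitudes obey the high-energy unitarity bounds for every number of external legs.
No new particles are needed, and a version of the noncommutative Standard Model is included.
The standard $\theta$-exact map violates these bounds unless the gauge algebra is a sum of
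$u(N)$'s in their fundamental representations.
\end{abstract}

\section{Introduction}

This paper concerns the high-energy behaviour of the noncommutative gauge theories that are
built from Seiberg-Witten maps \cite{SW} and enveloping algebra-valued fields \cite{JSSW}.
As explained in \cite{Schupp}, this method admits every gauge group, representation and charge,
and it produces an action as a power series in the noncommutativity $\theta$. The maps have
since been summed to all orders in $\theta$ \cite{SY,Martin}, so one can ask what happens at
energies $E\gg|\theta|^{-1/2}$. A basic test is \emph{tree unitarity} \cite{CLT}: at fixed
angles an $n$-point tree amplitude must be $O(E^{4-n})$.

For $U(N)$ the map is invertible and leaves on-shell quantities unchanged \cite{MTY,TY}.
This is no longer so once there are two different charges \cite{TY}, and for general groups
even the ambiguities of the map enter cross sections \cite{AOR}. Violations of tree
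unitarity were found in the noncommutative Standard Model of \cite{Calmet} at first order in
$\theta$ \cite{CH}, and in its $U(3)\times U(2)\times U(1)$ alternative \cite{HPR}. We know of
no earlier tree-unitary theory in this framework beyond products of $U(N)$'s. Our main result is
the following.

\medskip\noindent
\emph{Take any compact gauge group, fermions in any representation and any constant $\theta$
in four dimensions. Scalars and spontaneous symmetry breaking are allowed, subject to
condition (\ref{H}) below. For every length $\ell>0$ and integer $k\geq1$ there is a hermitean,
$\theta$-exact Seiberg-Witten map with these properties.}
\begin{enumerate}
\item[(i)] \emph{It is local at each order in the deformation parameter, and it agrees with the
standard map through order $2k-1$.}
\item[(ii)] \emph{The action has the propagators of the ordinary theory and entire vertices.
Its tree amplitudes therefore have only the poles of the ordinary particles.}
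\item[(iii)] \emph{For all $n\geq4$ and all external states, the tree amplitudes at fixed angles obey
\begin{equation}
M_n=\widehat M_n+O\big(e^{-cE^{4k}}\big)=O(E^{4-n}),\qquad c>0, \label{main}
\end{equation}
where $\widehat M_n$ is the amplitude of the theory with unconstrained noncommutative fields.}
\end{enumerate}
The action keeps its usual form. Only the map is new. In section~\ref{sec:nogo} we show that such a
change is necessary. Properties (i) and (ii) are proved in section~\ref{sec:map} and (iii) in
section~\ref{sec:limit}. In section~\ref{sec:SM} we satisfy (\ref{H}) for the Standard Model.
All statements are at tree level. The summed vertices are nonlocal on the scale $\ell$,
and we make no claim about loops, UV/IR mixing or causality.

\section{Gauge theory on Moyal space}

We use the metric $(+,-,-,-)$ and the product
$f\star g=f\exp(\frac i2\overleftarrow\partial_\mu\theta^{\mu\nu}\overrightarrow\partial_\nu)g$
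with real $\theta$. We write $p\theta q=p_\mu\theta^{\mu\nu}q_\nu$.

\subsection{Fields and action}

Let $V_0\oplus V_1\oplus\dots\oplus V_r$ be a faithful unitary representation of a compact Lie
algebra $\g$, with $V_0=\mathbb C$ trivial. Generators are hermitean. Then $\g$ lies in the Lie
algebra $\uu$ of all hermitean block-diagonal matrices that vanish on $V_0$. The noncommutative
potential $\hat A_\mu$ and parameter $\hat\Lambda$ take values in $\uu$. There are finitely many
complex scalars $\hat\Phi_a$ and Weyl fermions $\hat\Psi_b$, each with values in one block
$\Hom(V_i,V_j)$. The gauge transformations are
\begin{equation}
\delta\hat A_\mu=\partial_\mu\hat\Lambda+i[\hat\Lambda,\hat A_\mu]_\star,\qquad
\delta\hat\Phi=i[\hat\Lambda,\hat\Phi]_\star,\qquad
\delta\hat\Psi=i[\hat\Lambda,\hat\Psi]_\star. \label{gt}
\end{equation}
The blocks with $i=0$ describe matter in arbitrary representations $V_j$. The other blocks
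include the hybrid fields of \cite{Schupp}. Choose weights $w_j,\kappa_a>0$ and put
\[
\langle X,Y\rangle=2\sum_{j\geq1}w_j\tr_{V_j}XY,\qquad
\langle\Phi,\Phi'\rangle=2\operatorname{Re}\sum_a\kappa_a\tr\Phi_a^\dagger\Phi'_a .
\]
With $\hat D_\mu=\partial_\mu-i[\hat A_\mu,\cdot\,]_\star$ and
$\hat F_{\mu\nu}=\partial_\mu\hat A_\nu-\partial_\nu\hat A_\mu-i[\hat A_\mu,\hat A_\nu]_\star$
the action is
\begin{equation}
\widehat S=\int d^4x\Big[-\tfrac14\langle\hat F_{\mu\nu},\hat F^{\mu\nu}\rangle
+\tfrac12\langle\hat D_\mu\hat\Phi,\hat D^\mu\hat\Phi\rangle
+\sum_b\tr\overline{\hat\Psi}_b\,i\gamma^\mu\hat D_\mu\hat\Psi_b-U_\star\Big]. \label{action}
\end{equation}
The term $U_\star$ collects masses, Yukawa couplings and the scalar potential $U$. It is a real sum of
traces of $\star$-monomials of dimension at most four. The action of \cite{Schupp} is the case
$r=1$, $w_1=1/g^2$, with one Dirac fermion and no scalars.

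When the hatted fields are independent variables we call (\ref{action}) the \emph{parent theory}.
Its gauge algebra is $\uu$, which is too large. In the theory of interest the hatted fields are
functions of ordinary fields $\varphi=(A,\phi,\psi)$. Here $A_\mu$ lies in $\g$, the scalars $\phi$
lie in a $\g$-invariant real subspace $\HH$ of the space of all parent scalars, and the fermions
are unrestricted. The orthogonal complements of $\g$ and $\HH$ are $\mm$ and $\HH^\perp$.

Let $v\in\HH$ be the vacuum, let $RX=i[X,v]$ for $X\in\uu$, and let $R^T$ be the transpose
for the scalar products above. We assume that
\begin{equation}
v\ \text{minimizes $U$ on $\HH\oplus\HH^\perp$},\qquad U''(v)\HH\subset\HH,\qquad
R^T\HH\subset\g. \label{H}
\end{equation}
Since $R\g\subset\HH$ holds automatically, the quadratic part of $\widehat S$ then does not mix
the ordinary fields with $\mm\oplus\HH^\perp$. This quadratic part is independent of $\theta$.
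For theories without scalars the condition is empty.

\subsection{Exact maps and locality}

Functionals will be formal power series in the deviation of the fields from the vacuum. We call
a translation invariant series \emph{regular} if each of its multilinear kernels is entire in the
momenta and polynomially bounded for real momenta. Regularity is preserved by composition and by
taking variational derivatives. A \emph{$\theta$-exact Seiberg-Witten map} is a pair of regular series
$\hat\varphi=\varphi+\dots$ and $\hat\Lambda=\Lambda+\dots$, with the dots of higher degree in the
fields, such that ordinary gauge transformations induce (\ref{gt}). We introduce the deformation
parameter $h$ by $\theta\to h\theta$, $\ell^2\to h\ell^2$. The map is \emph{local}, as in
\cite{Schupp}, if the coefficient of each power of $h$ involves finitely many derivatives.

The \emph{standard map} $\sigma$ is the solution at $\tau=1$ of \cite{SW,Martin}
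\begin{equation}
\begin{aligned}
\partial_\tau\hat A_\mu&=-\tfrac14\theta^{\alpha\beta}
\{\hat A_\alpha,\partial_\beta\hat A_\mu+\hat F_{\beta\mu}\}_\star, &
\partial_\tau\hat\Lambda&=-\tfrac14\theta^{\alpha\beta}
\{\hat A_\alpha,\partial_\beta\hat\Lambda\}_\star,\\
\partial_\tau\hat\Phi&=-\tfrac14\theta^{\alpha\beta}
\{\hat A_\alpha,\partial_\beta\hat\Phi+\hat D_\beta\hat\Phi\}_\star,
\end{aligned}\label{flow}
\end{equation}
with the same equation for $\hat\Psi$ as for $\hat\Phi$. The product is taken at $\tau\theta$, and
the initial values are the ordinary fields. The matter equation is the dimensional reduction of
the equation for $\hat A$. Iteration in the number of fields gives kernels that are finite sums of
polynomials times integrals of phases over bounded regions. So $\sigma$ is regular. It is local,
and it is a Seiberg-Witten map for all of $\uu$, not only for $\g$.

\subsection{Tree amplitudes}\label{sec:tree}

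We obtain tree amplitudes from multilinear classical solutions \cite{BG,RS}. Take real on-shell
momenta $p_1,\dots,p_n$ with sum zero, and wave functions $\zeta_i$ that solve the linearized
equations. For $I\subset\{1,\dots,n\}$ let $p_I=\sum_{i\in I}p_i$, and call $I$ \emph{inner} if
$2\leq|I|\leq n-2$. By the limit of high energy at fixed angles we mean $E\to\infty$ with
\begin{equation}
\max_i|p_i^0|=E,\qquad |p_I^2|\geq\delta E^2\quad\text{for all inner }I, \label{hard}
\end{equation}
for some fixed $\delta>0$. Our estimates are uniform in this region. A quantity is \emph{tame} if
it is bounded by a power of $E$, and \emph{negligible} if it is $O(e^{-cE^{4k}})$ for some $c>0$.

Introduce parameters $\varepsilon_i$ with $\varepsilon_i^2=0$, odd for fermions, and write the
complexified deviation from the vacuum as
\begin{equation}
\sum_{I\neq\emptyset}\varepsilon_I\,\varphi_I\,e^{ip_Ix},\qquad
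\varepsilon_I=\prod_{i\in I}\varepsilon_i,\qquad\varphi_{\{i\}}=\zeta_i. \label{pert}
\end{equation}
A regular series acts triangularly on such fields. The $I$-component of its value is a polynomial
in the $\varphi_J$, $J\subseteq I$, with tame coefficients, and $\varphi_I$ itself enters only through
the linear term.

Let $S$ be a regular action that is invariant under ordinary or noncommutative gauge
transformations. Suppose that it has no linear term and that its quadratic part is that of an ordinary gauge
theory. Let $[S]$ be the coefficient of $\varepsilon_1\cdots\varepsilon_n$ in $S$, with the
momentum delta function removed. Components with $|I|\geq n-1$ drop out of $[S]$ because the
$\zeta_i$ are on shell. So $[S]$ is a polynomial in the inner components, and its gradient consists
of the inner components $e_I$ of the field equations. For large $E$ we have two facts.

\medskip\noindent
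\emph{(a) The polynomial $[S]$ has a tame critical point. Its value at every critical point is the
tree amplitude $M_n$.}

\noindent
\emph{(b) At a tame point with negligible gradient, $[S]-M_n$ is negligible.}
\medskip

To prove them, let $\Omega(p)$ be the linearized field operator. It annihilates the gauge modes
$(ip_\mu X,RX,0)$. Adding the 't~Hooft-Feynman term $-\frac12\langle G,G\rangle$, with
$G=\partial^\mu A_\mu+R^T(\phi-v)$, turns its bosonic part into
\begin{equation}
p^2-m^2,\qquad m^2=R^TR\oplus\big(U''(v)+RR^T\big). \label{mass}
\end{equation}
At inner momenta the resulting propagator $\Delta$ is $O(E^{-2})$ for bosons and $O(E^{-1})$ for
fermions. A gauge mode changes $G$ by $-(p^2-R^TR)X$, and this operator is invertible at inner
momenta. It follows that the kernel of $\Omega$ consists of the gauge modes, and that
$\Omega\Delta e=e$ whenever $e$ is orthogonal to the gauge modes.

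Suppose that the field equations hold for all proper subsets of an inner set $I$. The $I$-component of
the Noether identity then says that $e_I$ is orthogonal to the gauge modes. Hence the replacement
\begin{equation}
\varphi_I\to\varphi_I-\Delta(p_I)\,e_I \label{rec}
\end{equation}
makes $e_I$ vanish. Going through the inner sets in order of size, we reach a critical point. If
we start from vanishing inner components, this is the recursion that sums the tree diagrams, and
the result is tame. If we start from a point as in (b), each correction is negligible by induction.

Finally, let $I$ be a smallest set on which two critical points differ. The difference lies in the
kernel of $\Omega(p_I)$. It is removed by a gauge transformation with the nilpotent parameter
$\varepsilon_IXe^{ip_Ix}$, which preserves $[S]$ and changes only components $J\supseteq I$.
By induction all critical values agree. This proves (a) and (b).

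\subsection{Tree unitarity of the parent theory}\label{sec:parent}

\emph{The parent amplitudes satisfy $\widehat M_n=O(E^{4-n})$.} The argument is the one for ordinary
gauge theories, in the form given in \cite{Wulzer}. A gauge transformation with parameter
$\varepsilon_iXe^{ip_ix}$ shifts $\zeta_i$ by a gauge mode and preserves the critical value. For a
longitudinal vector boson of mass $m_i$, we use this to replace the polarization $\epsilon_L$ by
$\epsilon_L-p_i/m_i$ together with a Goldstone component of unit size. Now all bosonic wave functions
are $O(1)$ and all fermionic ones are $O(E^{1/2})$. The recursion (\ref{rec}) still applies, since it
needs no gauge condition on the $\zeta_i$.

The vertices of (\ref{action}) have dimension at most four, and the star products contribute only
phases of modulus one \cite{Filk}. By induction, $\varphi_I=O(E^{1-|I|})$ for bosons and
$\varphi_I=O(E^{3/2-|I|})$ for fermions, the sources in (\ref{rec}) being $O(E^{3-|I|})$ and
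$O(E^{5/2-|I|})$. Each term of $[\widehat S]$ is then $O(E^{4-n})$.

\section{Non-Abelian gauge groups at high energies}\label{sec:nogo}

The bound is in general lost when the hatted fields are tied to those of a smaller group.
Consider a theory without scalars and four external gauge bosons. The fermions can be set to zero,
and the inner sets are pairs $I$, with complements $\bar I$. Put $z=p_I^2$ and
$(X,Y)=-\langle X_\mu,Y^\mu\rangle$. Then $\Omega X=zX-p_I(p_I\cdot X)$, and
\[
[\widehat S]=\text{const}+\sum_{z=s,t,u}\Big\{(\hat A_I,\Omega\hat A_{\bar I})
+(\hat A_I,\Gamma_{\bar I})+(\Gamma_I,\hat A_{\bar I})\Big\}.
\]
Here $\Gamma_I$ is the cubic vertex with two external legs attached. It is transverse by the
Noether identity. Let $\perp$ denote projection onto $\mm$. Since $\Omega^2=z\Omega$ and
$\Omega\Gamma_I=z\Gamma_I$, the $\mm$-part of each bracket equals
\[
z^{-1}\big(\Omega\hat A_I^\perp+\Gamma_I^\perp,\ \Omega\hat A_{\bar I}^\perp+\Gamma_{\bar I}^\perp\big)
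-z^{-1}\big(\Gamma_I^\perp,\Gamma_{\bar I}^\perp\big).
\]
In the parent theory the first term vanishes at the critical point. A Seiberg-Witten map with
bilinear kernel $Q$ sets $\hat A_I=A_I+Q_I$. This leaves the $\g$-part free and fixes the $\mm$-part. For
every $\theta$-exact map we thus have
\begin{equation}
M_4=\widehat M_4+\sum_{z=s,t,u}\frac{(J_I,J_{\bar I})}{z},\qquad
J_I=\Omega Q_I^\perp+\Gamma_I^\perp. \label{four}
\end{equation}
A related formula for two $U(1)$ charges was obtained diagrammatically in \cite{TY}.

Call a map \emph{conventional} if its bilinear kernel is a finite sum of polynomials in $p_1,p_2$
times entire functions of $p_1\theta p_2$. This covers the maps built from generalized star products, such as
those of \cite{SY,Martin}.

\medskip\noindent
\emph{Suppose that $T^2\notin\g$ for some $T\in\g$. If $\theta$ has rank two, then for every conventional
map there is a fixed-angle amplitude $M_4$ that grows at least like $E^4$. For the standard map this
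holds for every $\theta\neq0$.}
\medskip

Rank two includes space-like and light-like noncommutativity. We first show that the leading part of $Q$ is
universal. Let $Q,Q'$ be the kernels of two maps, at fixed colours, with off-shell momenta $p_1,p_2$
and polarizations $\epsilon_1,\epsilon_2$. Put $\omega=(p_1+p_2)\wedge(Q-Q')$. The terms of
(\ref{gt}) that are bilinear in $\Lambda$ and $A$ show that $Q-Q'$ is a gradient if $\epsilon_1=p_1$ or
$\epsilon_2=p_2$. So $\omega$ vanishes in these cases, and so does each of its bihomogeneous Taylor terms.
This excludes terms that are independent of $p_1$ or of $p_2$. The expansion therefore begins with a term
$\omega_{11}$ that is linear in both momenta.

From $(p_1+p_2)\wedge\omega=0$ we get $p_1\wedge\omega_{11}=p_2\wedge\omega_{11}=0$, hence
$\omega_{11}=\beta\,p_1\wedge p_2$. The components of $p_1\wedge p_2$ have no common factor, so $\beta$
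is a polynomial, and it has degree zero in the momenta. It vanishes at $\epsilon_1=p_1$ for every $p_1$, so $\beta=0$.
Thus $(p_1+p_2)\wedge Q$ is the same for all maps through second order in the momenta.

Let $\theta$ have rank two. Its plane contains a space-like vector, so in a suitable frame
$\theta^{\mu\nu}=b^\mu\delta^\nu_3-\delta^\mu_3b^\nu$ with $b\neq0$ and $b^3=0$. After a boost in the
$12$-plane we may assume $4b_0^2\neq\vec b^{\,2}$. Take right-angle scattering in that plane,
\[
p_{1,2}=E(1,\pm1,0,0),\qquad p_{3,4}=-E(1,0,\pm1,0),\qquad s=4E^2,\quad t=u=-2E^2,
\]
and let each wave have the single component $A_3=T$. All $p_i\theta p_j$ vanish, and so do all
$\star$-commutators. Hence $\Gamma_I=0$ and $\widehat M_4=0$. For the standard map, (\ref{flow}) gives
$\hat A_3=A_3+\frac12b\cdot\partial(A_3^2)+\dots$ and no other bilinear term. So
$Q_{I,3}=i(b\cdot p_I)T^2$, and (\ref{four}) becomes
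\begin{equation}
M_4=\|(T^2)^\perp\|^2\sum_{z=s,t,u}z\,(b\cdot p_I)^2
=4\,\|(T^2)^\perp\|^2\,\big(4b_0^2-\vec b^{\,2}\big)E^4 . \label{growth}
\end{equation}
For any other conventional map, $M_4=\sum(Q_I^\perp,\Omega Q_{\bar I}^\perp)$ is a polynomial in $E$,
because $p_i\theta p_j=0$. It is bilinear in the two-forms $p_I\wedge Q_I^\perp$. Its lowest term is
therefore (\ref{growth}), which proves the first claim.

If $\theta$ has rank four, choose a frame in which only $\theta^{03}=b_0$ and $\theta^{12}$ are nonzero, and use
the standard map with the same waves. The $s$-channel contributes $16b_0^2\|(T^2)^\perp\|^2E^4$ as before.
In the other two channels $Q_I$ is proportional to $b_0p_I^0=0$, so the remaining terms of (\ref{four}) are
bounded. This proves the second claim.

Conversely, suppose that $T^2\in\g$ for all $T\in\g$. Then $\g+i\g$ is a matrix $*$-algebra, so $\g$ is a sum of
$u(N)$'s acting in fundamental and trivial representations. The flow (\ref{flow}) stays in $\g$ and is an
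invertible change of variables. The argument of section~\ref{sec:parent} gives tree unitarity.

\section{Charge quantization and unitarity}

Let $\g=u(1)$ act on $V_j$ with charge $q_j$. The generator $T$ satisfies $T^2\in\g$ exactly when all nonzero
$q_j$ are equal to one value $q$. The matter fields then have charges $q$, $-q$ or $0$. This is the
restriction that the Seiberg-Witten map removes at the level of gauge invariance \cite{Schupp}. By
section~\ref{sec:nogo}, tree unitarity brings it back for the standard map, and for all conventional maps
when $\theta$ has rank two. To keep general charges we must allow kernels whose non-polynomial part depends on more than
$p_1\theta p_2$. We shall let it depend on $(p_1+p_2)^2$.

\section{Construction of a tree-unitary Seiberg-Witten map}\label{sec:map}

A Seiberg-Witten map remains one if the ordinary fields are first shifted by covariant
enveloping algebra-valued terms \cite{BBG}. We shall choose the shift so that the superfluous parent
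fields obey their own field equations at large virtuality, but have no poles. Our tool is a propagator
with its pole removed. This idea is taken from the shadow fields of nonlocal regularization \cite{EMKW,KW}.

\subsection{The covariant shift}

Let $\chi=(B_\mu,\xi)$ have values in $\mm\oplus\HH^\perp$, with the pairing
$(\chi,\chi')=-\langle B_\mu,B'^\mu\rangle+\langle\xi,\xi'\rangle$. The parent action in ordinary variables,
\[
S[\varphi,\chi]=\widehat S\big[\sigma(\varphi+\chi)\big],
\]
is invariant under ordinary gauge transformations with values in $\uu$. Under those with values in $\g$,
the field $\chi$ transforms homogeneously. Define $\GG\in\mm$ by
\begin{equation}
\langle\GG,X\rangle=\langle\partial^\mu B_\mu-i[A^\mu,B_\mu],X\rangle+\langle\xi,i[X,\phi]\rangle
\qquad\text{for all }X\in\mm, \label{G}
\end{equation}
and define $\EE[\varphi,\chi]$ by
\[
\delta_\chi\Big(S-\tfrac12\int\langle\GG,\GG\rangle\Big)=\int(\delta\chi,\EE).
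\]
Let $K\chi$ be the part of $\EE$ that is linear in $\chi$ at $\theta=0$, and write
\begin{equation}
\EE=K\chi+N[\varphi,\chi]. \label{split}
\end{equation}
The operator $K$ is a second order differential operator whose coefficients are differential polynomials in
$A$ and $\phi$. Both $K$ and $N$ are covariant under $\g$. By (\ref{H}), $K$ reduces in the vacuum to the
operator $K_0=p^2-m^2$ of (\ref{mass}), restricted to $\mm\oplus\HH^\perp$. For the same reason $N$ is at least
quadratic in the deviations from the vacuum.

Now take the entire functions
\[
f(z)=\exp\big(-(\ell^2z)^{2k}\big),\qquad d(z)=\frac{1-f(z)}{z}.
\]
We define $\chi_*[\varphi]=(B_*,\xi_*)$, and with it the new map, by
\begin{equation}
\chi_*=-d(K)\,N[\varphi,\chi_*],\qquad
\hat\varphi=\sigma(\varphi+\chi_*),\qquad
\hat\Lambda=\hat\Lambda_\sigma[\Lambda,A+B_*]. \label{new}
\end{equation}
The field $\hat A$ now depends on the metric and on the matter fields. Matter-dependent maps were considered
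before in \cite{SWZ}. If $\theta^{\mu\nu}\theta_{\mu\nu}\neq0$, one can take
$\ell^4=|\theta^{\mu\nu}\theta_{\mu\nu}|$, so that no new scale appears.

To give (\ref{new}) a precise meaning, write $L=(\ell^2K)^{2k}=L_0+L_1$ with $L_0=(\ell^2K_0)^{2k}$.
The differential operator $L_1$ is at least linear in the deviations from the vacuum. Set
\begin{equation}
e^{-\tau L}=\sum_{j\geq0}(-1)^j\!\!\int\limits_{\substack{\tau_0+\dots+\tau_j=\tau\\ \tau_a\geq0}}\!\!
e^{-\tau_0L_0}L_1e^{-\tau_1L_0}\cdots L_1e^{-\tau_jL_0}, \label{duh}
\end{equation}
and
\[
f(K)=e^{-L},\qquad d(K)=\ell^{4k}K^{2k-1}\int_0^1e^{-\tau L}\,d\tau .
\]
Only finitely many terms of (\ref{duh}) contribute at a given degree in the fields. The matrix $m^2$ is
symmetric for the positive scalar product on the internal indices. So $L_0(p)\geq0$ and
$\|e^{-\tau L_0(p)}\|\leq1$ for all real $p$, whether time-like or space-like. Hence $f(K)$ and $d(K)$ are
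regular. Their kernels are also entire in $\ell^2$, and expanding in $\ell^2$ gives the Taylor series of $f$ and $d$
evaluated at $K$. In particular $d(K)K=1-f(K)$.

Since $N$ is at least quadratic, (\ref{new}) determines $\chi_*$ recursively in the number of fields. The solution
is real, regular and at least quadratic. The action
\[
S_*[\varphi]=\widehat S[\hat\varphi]=S\big[\varphi,\chi_*[\varphi]\big]
\]
is therefore real and regular, and its quadratic part is that of the ordinary theory with gauge algebra $\g$.
This proves (ii).

\subsection{Classical limit and gauge equivalence}

Restore the deformation parameter. Then $N$ is a power series in $h$ whose coefficients are covariant
differential polynomials, and
\[
d(K)=\sum_{j\geq1}\frac{(-1)^{j+1}}{j!}\,(h\ell^2)^{2kj}K^{2kj-1}.
\]
So (\ref{new}) can also be solved recursively in $h$. This solution is unique and begins at order $h^{2k}$. Its
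coefficients are covariant differential polynomials that make no reference to the vacuum. The kernels found in
the previous subsection are entire in $h$. Their Taylor series solve the same equation, so the two
solutions agree. This proves (i). It also shows that $\chi_*$ is covariant for finite $h$, because covariance is a
set of identities between entire kernels that hold to all orders in $h$.

An ordinary gauge transformation of $\varphi$ with parameter $\Lambda$ in $\g$ therefore acts on $\varphi+\chi_*$
as the ordinary $\uu$-transformation with the same parameter. The map $\sigma$ turns this into (\ref{gt}).
So (\ref{new}) is a Seiberg-Witten map. The consistency condition on the gauge parameters
\cite{Schupp} is inherited from $\sigma$ in the same way.

\section{The high-energy limit}\label{sec:limit}

We now prove (iii) by showing that a solution of the parent theory almost solves the new theory.

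Choose external states of the ordinary theory. By (\ref{H}) they also solve the linearized parent equations,
with $\chi_{\{i\}}=0$. The map $\sigma$ fixes the external wave functions and acts as a triangular bijection on
the inner components. So the critical value of $[S]$ is $\widehat M_n$. By (a) of section~\ref{sec:tree} there is a tame
critical point $(\varphi,\chi)$ of $[S]$.

We first adjust its gauge. A transformation with parameter $\varepsilon_IXe^{ip_Ix}$, $X\in\mm$, changes
$\GG_I$ by $-(p_I^2-R^TR)X$. It leaves $\GG_J$ unchanged unless $J\supseteq I$. Going through the inner sets in
order of size, we can make all inner $\GG_I$ vanish while keeping the point tame and critical. The components
$\GG_{\{i\}}$ vanish because $\GG$ is linear in $\chi$. Hence $\EE_I=0$ for $|I|\leq n-2$. On these components
(\ref{split}) gives $N=-K\chi$, and therefore
\begin{equation}
\chi=-d(K)\,N[\varphi,\chi]+f(K)\chi. \label{almost}
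\end{equation}

The inner components of the last term are negligible. Consider the $I$-component of a term of (\ref{duh})
applied to $\chi$. It starts from some $\chi_{J}$ with $|J|\geq2$, and each factor $L_1$ enlarges the index set.
Every exponential is thus evaluated at a momentum $p_{J'}$ with $J\subseteq J'\subseteq I$, and every such $J'$ is
inner. By (\ref{hard}) and $\sum\tau_a=1$, the product of the norms of the exponentials is at most
\[
\exp\big(-\ell^{4k}(\delta E^2-\|m^2\|)^{2k}\big)
\]
for large $E$. The other factors are tame, and there are finitely many terms.

Now compare (\ref{almost}) with (\ref{new}) at the same $\varphi$. The $I$-component of $d(K)N$ is a polynomial
with tame coefficients in components that belong to proper subsets of $I$. By induction on $|I|$, the difference
$\chi_I-\chi_*[\varphi]_I$ is negligible for all inner $I$.

The polynomial $[S]$ has tame coefficients. At $(\varphi,\chi)$ it has value $\widehat M_n$ and zero gradient. At
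$(\varphi,\chi_*[\varphi])$ its value and gradient therefore differ from these by negligible amounts. The derivatives
of $\chi_*[\varphi]$ with respect to the inner components of $\varphi$ are tame. By the chain rule, $[S_*]$ has
negligible gradient at $\varphi$, and $[S_*](\varphi)-\widehat M_n$ is negligible. By (b), $M_n-\widehat M_n$ is
negligible. Together with section~\ref{sec:parent} this proves (\ref{main}).

The limiting amplitude $\widehat M_n$ carries the full Moyal phases. The new map does not switch off
noncommutativity at high energies.

\subsection*{Small scattering angles}

For four gauge bosons in a theory without scalars we can also control the forward region. Let $J_I$ be the current
(\ref{four}) of the standard map. Then $N_I=J_I$ and $B_{*I}=-d(z)J_I$. Since $J_I$ is transverse, adding $B_{*I}$ to
$Q_I$ replaces $J_I$ by $J_I-z\,d(z)J_I=f(z)J_I$. The exact amplitude is
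\begin{equation}
M_4=\widehat M_4+\sum_{z=s,t,u}f(z)^2\,\frac{(J_I,J_{\bar I})}{z}. \label{fourf}
\end{equation}
Because $f(0)=1$, the second term cancels the poles of the $\mm$-valued gauge bosons in the first.

Let the total three-momentum vanish, take unit spatial polarizations, and let $|\theta|$ be the largest component
of $\theta$ in this frame. Each $p_I$ is purely temporal or purely spatial, so $\|\Omega\|\leq C|z|$. We also have
$|\Gamma_I|\leq C\sqrt s$ and, from (\ref{flow}), $|Q_I|\leq C|\theta|\sqrt s$. Hence
$|J_I|\leq C\sqrt s\,(1+|\theta||z|)$. Using $|z|f(z)\leq\ell^{-2}$ we find
\begin{equation}
|M_4|\leq C\Big(1+\frac{|\theta|}{\ell^2}\Big)^2\Big(1+\frac{s}{|t|}+\frac{s}{|u|}\Big)
\end{equation}
for all energies and all angles. Up to the constant, this is the bound of ordinary Yang-Mills theory.

\section{Symmetry breaking and the noncommutative Standard Model}\label{sec:SM}

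It remains to satisfy (\ref{H}) in the case of most interest. As in \cite{Calmet}, each Yukawa coupling uses its own
hybrid Higgs field, and the weights of the gauge kinetic term are at our disposal (see also \cite{AJSW}). We depart from
\cite{Calmet} by distributing the Higgs kinetic term and potential over the hybrid fields. Take
\[
V_Q=(3,2)_{1/6},\quad V_L=(1,2)_{-1/2},\quad V_u=(3,1)_{2/3},\quad V_d=(3,1)_{-1/3},\quad V_e=(1,1)_{-1},
\]
and $V_\nu=V_0$. The fermions of all generations lie in the blocks $\Hom(V_0,V_j)$. For $a=u,d,\nu,e$, let $D(a)$ be the
corresponding doublet $Q$ or $L$. Let $q_a$ be the electric charge and $t_a=\pm\frac12$ the weak isospin of the
left-handed partner.

The parent scalars are $\Phi_a\in\Hom(V_a,V_{D(a)})$. The subspace $\HH$ is parametrized by one doublet $H$, with
$\tilde H=i\tau_2H^*$:
\[
\Phi_u=1_3\otimes\tilde H,\qquad\Phi_d=1_3\otimes H,\qquad\Phi_\nu=\tilde H,\qquad\Phi_e=H .
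\]
The Yukawa terms are $\overline{\hat\Psi}_{D(a)}\star\hat\Phi_a\star\hat\Psi_a$, with arbitrary generation matrices, and
their conjugates. The potential is
\[
U=\lambda\sum_a\kappa_a\tr\big(\hat\Phi_a^\dagger\star\hat\Phi_a-\tfrac12v_0^2\big)_\star^2,\qquad\lambda>0 .
\]
Let $g,g',g_s$ be the gauge couplings, let $s_w,c_w$ be the sine and cosine of the weak mixing angle, and put
$r_a=1-2s_w^2|q_a|$. We choose
\begin{equation}
w_Q=\frac{4s_w^2}{9g_s^2},\quad w_L=\frac1{g^2}-3w_Q,\quad
w_a=\frac{r_a\,w_{D(a)}}{2s_w^2|q_a|}\ \ (a\neq\nu),\quad
\kappa_a=\frac{g^2r_a\,w_{D(a)}}{2c_w^2}. \label{weights}
\end{equation}
These weights are positive when $s_w^2<\frac12$ and $g_s^2>\frac43g^2s_w^2$. The measured couplings satisfy both
inequalities.

We first check the classical limit. We have $w_{D(a)}+w_a=w_{D(a)}/(2s_w^2|q_a|)$. The squared norms of an isospin
generator, a colour generator and the electric charge $Q_{\rm em}$ are therefore
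\[
3w_Q+w_L=\frac1{g^2},\qquad 2w_Q+w_u+w_d=\frac{9w_Q}{4s_w^2}=\frac1{g_s^2},\qquad
\frac{3w_Q+w_L}{s_w^2}=\frac1{g^2s_w^2}.
\]
The last gives $1/g'^2$ for the hypercharge. Since $r_u+r_d=r_\nu+r_e=2c_w^2$, we also have
\begin{equation}
\kappa_u+\kappa_d=g^2w_Q,\qquad\kappa_\nu+\kappa_e=g^2w_L. \label{ksum}
\end{equation}
So $3\kappa_u+3\kappa_d+\kappa_\nu+\kappa_e=1$, and $H$ is canonically normalized. At $h=0$ we recover the Standard
Model.

The vacuum is $v_a=v_0\iota_a/\sqrt2$, where $\iota_a$ maps $V_a$ isometrically onto its left-handed partner. It is a
zero of $U\geq0$. At any point $\Phi$ of $\HH$, the gradient of $U$ is $2\lambda(H^\dagger H-\frac12v_0^2)\Phi$, which lies
in $\HH$. The first two conditions in (\ref{H}) follow.

For the third, note that $\HH=R\g\oplus\mathbb Rv$ and $R^Tv=0$. It is enough to show that $\g$ is spanned by
eigenvectors of $R^TR$. The photon and the gluons lie in the kernel of $R$. Let $\Pi_a=\iota_a\iota_a^\dagger$, and let
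$Y\in\uu$ be arbitrary.

The generator $X=T_3-s_w^2Q_{\rm em}$ has eigenvalue $t_ar_a$ on the image of $\Pi_a$ and $-2s_w^2|q_a|t_a$ on $V_a$.
So $(RX)_a=it_av_a$. With $y_a=\tr\Pi_aY-\tr_{V_a}Y$, and recalling that $Y$ vanishes on $V_\nu$, we get from (\ref{weights})
\[
\langle X,Y\rangle=2\sum_aw_{D(a)}r_at_ay_a,\qquad
\langle RX,RY\rangle=v_0^2\sum_a\kappa_at_ay_a=\frac{g^2v_0^2}{4c_w^2}\langle X,Y\rangle .
\]
For $X=T_1$ or $T_2$ we have $(RX)_a=iXv_a$ and $\iota_a^\dagger X\iota_a=0$, and $\{\Pi_a,X\}=X$ on $V_{D(a)}$. By
(\ref{ksum}),
\[
\langle RX,RY\rangle=v_0^2\sum_a\kappa_a\operatorname{Re}\tr\Pi_aXY
=\frac{v_0^2}2\sum_a\kappa_a\tr_{V_{D(a)}}XY=\frac{g^2v_0^2}{4}\langle X,Y\rangle .
\]
Thus $Z$ and $W$ are mass eigenstates of the parent theory, with their usual masses, and (\ref{H}) holds.

\medskip\noindent
\emph{With the weights (\ref{weights}) and the map (\ref{new}), the noncommutative Standard Model has exactly the
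ordinary particle content, and all its tree amplitudes are $O(E^{4-n})$ at fixed angles. This includes those with
longitudinal $W$ and $Z$ bosons.}

\begin{thebibliography}{99}

\bibitem{SW} N.~Seiberg and E.~Witten, \emph{String theory and noncommutative geometry},
JHEP 09 (1999) 032, hep-th/9908142.

\bibitem{JSSW} B.~Jur\v co, S.~Schraml, P.~Schupp and J.~Wess, Eur.\ Phys.\ J.\ C 17 (2000) 521,
hep-th/0006246; B.~Jur\v co, L.~M\"oller, S.~Schraml, P.~Schupp and J.~Wess,
Eur.\ Phys.\ J.\ C 21 (2001) 383, hep-th/0104153.

\bibitem{Schupp} P.~Schupp, \emph{Non-Abelian gauge theory on noncommutative spaces},
Proceedings of the International Europhysics Conference on HEP (2001).

\bibitem{SY} P.~Schupp and J.~You, \emph{UV/IR mixing in noncommutative QED defined by
Seiberg-Witten map}, JHEP 08 (2008) 107, arXiv:0807.4886.

\bibitem{Martin} C.~P.~Mart\'in, \emph{Computing the $\theta$-exact Seiberg-Witten map for arbitrary
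gauge groups}, Phys.\ Rev.\ D 86 (2012) 065010, arXiv:1206.2814.

\bibitem{CLT} J.~M.~Cornwall, D.~N.~Levin and G.~Tiktopoulos, \emph{Derivation of gauge invariance from
high-energy unitarity bounds on the S matrix}, Phys.\ Rev.\ D 10 (1974) 1145.

\bibitem{MTY} C.~P.~Mart\'in, J.~Trampeti\'c and J.~You, \emph{Equivalence of quantum field theories
related by the $\theta$-exact Seiberg-Witten map}, Phys.\ Rev.\ D 94 (2016) 041703, arXiv:1606.03312.

\bibitem{TY} J.~Trampeti\'c and J.~You, \emph{Seiberg-Witten maps and scattering amplitudes of
noncommutative QED}, arXiv:2111.04154.

\bibitem{AOR} A.~Alboteanu, T.~Ohl and R.~R\"uckl, \emph{The noncommutative Standard Model at
$O(\theta^2)$}, arXiv:0707.3595.

\bibitem{Calmet} X.~Calmet, B.~Jur\v co, P.~Schupp, J.~Wess and M.~Wohlgenannt, \emph{The standard model on
non-commutative space-time}, Eur.\ Phys.\ J.\ C 23 (2002) 363, hep-ph/0111115.

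\bibitem{CH} J.~A.~Conley and J.~L.~Hewett, \emph{Effects of the noncommutative Standard Model in $WW$
scattering}, arXiv:0811.4218.

\bibitem{HPR} J.~L.~Hewett, F.~J.~Petriello and T.~G.~Rizzo, \emph{Non-commutativity and unitarity violation
in gauge boson scattering}, hep-ph/0112003.

\bibitem{BG} F.~A.~Berends and W.~T.~Giele, \emph{Recursive calculations for processes with $n$ gluons},
Nucl.\ Phys.\ B 306 (1988) 759.

\bibitem{RS} A.~A.~Rosly and K.~G.~Selivanov, \emph{On amplitudes in self-dual sector of Yang-Mills theory},
Phys.\ Lett.\ B 399 (1997) 135.

\bibitem{Wulzer} A.~Wulzer, \emph{An equivalent gauge and the equivalence theorem}, arXiv:1309.6055.

\bibitem{Filk} T.~Filk, \emph{Divergencies in a field theory on quantum space}, Phys.\ Lett.\ B 376 (1996) 53.

\bibitem{BBG} G.~Barnich, F.~Brandt and M.~Grigoriev, \emph{Seiberg-Witten maps and noncommutative
Yang-Mills theories for arbitrary gauge groups}, JHEP 08 (2002) 023.

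\bibitem{EMKW} D.~Evens, J.~W.~Moffat, G.~Kleppe and R.~P.~Woodard, \emph{Nonlocal regularizations of gauge
theories}, Phys.\ Rev.\ D 43 (1991) 499.

\bibitem{KW} G.~Kleppe and R.~P.~Woodard, \emph{Nonlocal Yang-Mills}, hep-th/9203016.

\bibitem{SWZ} B.~Suo, P.~Wang and L.~Zhao, \emph{Ambiguities of the Seiberg-Witten map in the presence of
matter field}, hep-th/0111006.

\bibitem{AJSW} P.~Aschieri, B.~Jur\v co, P.~Schupp and J.~Wess, \emph{Non-commutative GUTs, standard model
and C, P, T}, Nucl.\ Phys.\ B 651 (2003) 45.

\end{thebibliography}
\end{document}
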